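# Strict simplicial complexity without computer search: all spheres, the Möbius band and the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove by hand that SC(∂Δ^{n+1}) = 2 for every odd n ≥ 3. Perez and Flores obtained this for n = 3, 5, 7, 9 with SAT solvers and asked about general n. We also give short proofs of their results for the Möbius band and the torus, and of all the upper bounds in their main theorem, two of which we improve. Their two lower bounds for projective planes are not reproved.

## 1. Known and new results

Let K be a finite connected simplicial complex with totally ordered vertex set V. The simplices of K×K are the chains in V×V whose two projections are simplices of K. A subcomplex of K×K is a *domain* if the projections π₁ and π₂, restricted to it, are joined by a chain of contiguous simplicial maps.

The strict simplicial complexity SC(K) is one less than the least number of domains covering K×K. It is at least the reduced topological complexity TC of K [G, OLGB]. For the circle, SC(∂Δ²) = 1 [OLGB].

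The best previous results known to me are in the computer-assisted main theorem of Perez and Flores [PF, Theorem 6.7]. Its new lower bounds come from SAT instances with up to tens of thousands of forbidden subcomplexes. Several of its upper bounds are machine-found certificates.

**Theorem.** The statements in the last column hold.

| K | [PF] | This paper |
|---|---|---|
| ∂Δ^{n+1}, n odd | SC = 2 for n = 3, 5, 7, 9 | SC = 2 for **all** odd n ≥ 3 |
| 5-vertex Möbius band | SC = 2 | SC = 2 |
| 7-vertex torus | 3 ≤ SC ≤ 10 | 3 ≤ SC ≤ **8** |
| 8-vertex Klein bottle | 4 ≤ SC ≤ 9 | 4 ≤ SC ≤ **8** |
| hemi-icosahedron | 4 ≤ SC ≤ 5 | SC ≤ 5 |
| hemicube | 4 ≤ SC ≤ 6 | SC ≤ 6 |

**Where this falls short.** I have no hand proof of SC ≥ 4 in the last two rows. Those two inequalities still rest on the computations of [PF]. Every other part of their theorem is recovered or strengthened. As in [PF], the lower bound for the Klein bottle is the published value TC = 4 [CV]. No lemma of [PF] is assumed.

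The vertex labellings are not printed in [PF]. For the Möbius band I use the usual one, with triangles {i, i+1, i+2} mod 5 and order 0 < 1 < 2 < 3 < 4. The choice matters: another order gives SC = 1 (Section 5). All other rows are proved for every vertex order.

**Credit.** Products of stars as domains, and graphs of monotone maps and hollow triangles as obstructions, come from [PF]. The new ingredient in the lower bounds is to propagate forced colours from a corner of the grid V×V. Perez and Flores also mention a hand proof for the Möbius band in a separate note, which I have not seen.

## 2. Pure simplices

Given a cover by domains, colour each facet of K×K with the name of one domain containing it. Call a simplex *pure of colour C*, or say that it *is C*, if every facet containing it has colour C. Call two simplices *joinable* if their union is a simplex. Then:

**(J)** Joinable simplices cannot be pure of different colours.

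Contiguous maps are homotopic. So a subcomplex Z on which π₁ and π₂ are not homotopic lies in no domain. If there are only two domains A and B, a simplex outside one of them is pure of the other colour. This gives:

**(R)** With two colours, every such Z has a maximal simplex that is A and one that is B.

We write C̄ for the colour opposite to C.

## 3. Odd spheres need three domains

Let K = ∂Δ^N on {0,…,N}, where N ≥ 4 is even, and put L = N−1. Suppose two domains cover K×K.

For a non-decreasing word w = w₀,…,w_N other than 0,1,…,N, write

(w) = {(k, w_k) : 0 ≤ k ≤ N}, [w] = {(w_k, k) : 0 ≤ k ≤ N}.

*Face i* of either set is obtained by deleting the point in position i. We mark that position by ∗.

The word w omits a letter, so these faces are simplices of K×K. They form a sphere on which one projection is a homeomorphism onto K and the other is null-homotopic. By (R):

**(S)** Every (w) and every [w] has an A face and a B face.

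We show that no colouring of the facets satisfies (S). Property (S) is preserved by transposition and by the *reversal* (x,y) ↦ (N−x, N−y).

Each deduction below uses (J) to exclude some faces, and then (S) to find a face of the required colour among the rest. Face i of (w) and face j of [v] are joinable if their union is a chain, w avoids the letter j, and v avoids the letter i. Nearly all the chain conditions are instances of one observation:

> Let a ≤ c ≤ b, m ∈ {0,1} and M ∈ {L,N}. Let v = m,…,m,M,…,M have c or c+1 letters m. The only incomparable pairs in (a,c,…,c,b) ∪ [v] are (0,a) with points (1,y), y < a, and (N,b) with points (L,y), y > b.

### Step 0. Adjacent constants

*The faces (c,…,c,∗) and (c+1,…,c+1,∗) are not pure of the same colour.*

Indeed, every face of [0,…,0,L,…,L], with c+1 zeros, is joinable with one of them. By symmetry, the statement also holds with ∗ in the first position, and with square brackets.

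### Step 1. The corner

Suppose face i < N of (1,…,1) is C. Put m = 1 if i = 0, and m = 0 otherwise. This face is joinable with every face of [m,N,…,N] except face 1. So [m,∗,N,…,N] is C̄.

The two simplices [m,∗,N,…,N], m = 0, 1, are joinable. Hence all pure faces i < N of (1,…,1) have the same colour. There is at least one such face; name its colour A. Then (1,…,1,∗) is B, and

**(1)** [0,∗,N,…,N] is not A.

The B face (1,…,1,∗) is joinable with every face of [0,L,…,L] except face 1. So [0,∗,L,…,L] is A. By (J):

**(2)** For a ∈ {0,2}, the B faces of (a,2,…,2,N) are among faces 0 and L. In particular, (a,2,…,2,∗) is not B.

### Step 2. Propagation

For 1 ≤ c ≤ N−2, let T(c) be the statement

> (∗,c,…,c,L) and (∗,c,…,c,N) are pure of the same colour.

*We claim that T(1) is false, and that T(c) implies T(c±2) whenever 1 ≤ c±2 ≤ N−2.*

In this step b and M each range over {L,N}, so known faces come in pairs. We use the member with letter L against face N, and the member with letter N against every other face.

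Assume T(c) holds with colour C. Let d = c±1, with 0 ≤ d ≤ N−2. In turn:

- Every face of [1,…,1,M,…,M], with c ones, other than face c is joinable with one of the two given faces. So face c is C̄.
- Every face of (0,d,…,d,b) other than face 1 is joinable with one of those. So (0,∗,d,…,d,b) is C.
- Therefore [0,…,0,M,…,M], with d or d+1 zeros, has its C̄ faces among faces 0 and d.

If c = 1, take d = 0. Then [∗,L,…,L] and [∗,N,…,N] are both C̄, contradicting Step 0.

For e = c±2 in range, take d between c and e, and use max(d,e) zeros in the last item. The word e,…,e,b avoids 0 and d. So each face of (e,…,e,b) other than face 0 is joinable with one of the C̄ faces just found. Hence (∗,e,…,e,b) is C for both b. This is T(e), and the claim is proved.

It follows that T(c) is false for odd c. Since N−3 is odd, reversal gives:

**(3)** For some a ∈ {0,1}, the face (a,3,…,3,∗) is not B.

We also have:

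**(4)** The faces (∗,3,…,3,L) and (∗,3,…,3,N) are not both B.

For N ≥ 6, this holds because T(3) is false. For N = 4, suppose (∗,3,3,3,3) is B. The reversal of (2) then puts the B faces of (0,2,2,2,4) among faces 4 and 1. But (2) puts them among faces 0 and 3, contradicting (S).

### Step 3. T(2) holds

Let face j of [0,0,0,N,…,N] be A. If c ∈ {2,3} and the word a,c,…,c,b avoids j, then the B faces of (a,c,…,c,b) are among faces 0 and N.

- If j = 2, then (3) makes both faces in (4) B, which is impossible.
- If j = N, then (2) and (3) make (∗,2,…,2) and (∗,3,…,3) both B, contradicting Step 0.

So the word 2,…,2,N avoids j. By (2), the face (∗,2,…,2,N) is B.

Consequently the A faces of [1,1,M,…,M], for M = L, N, are among faces 2 and N. Every face of (0,1,…,1) other than face 1 is joinable with one of these A faces. So (0,∗,1,…,1) is B.

For d ∈ {0,2}, the set (0,1,…,1) ∪ [0,d,N,…,N] is a chain. So the A faces of [0,d,N,…,N] are among faces 0 and 1. Face 1 is excluded by (1), and therefore:

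**(5)** Both [∗,0,N,…,N] and [∗,2,N,…,N] are A.

The first of these puts the B faces of (2,…,2,L) among faces 0 and N. By (2), the face (∗,2,…,2,L) is B. Thus T(2) holds.

### Step 4. Contradiction

By Step 2, T(N−2) holds. We have proved this for every colouring satisfying (S), so it also holds for the reversed colouring. That is, (0,2,…,2,∗) and (1,2,…,2,∗) are pure of the same colour. By (2), this colour is A.

Now consider (1,1,2,…,2). Its face 0 is joinable with the second simplex in (5). Its faces 1,…,L are joinable with the first. So (1,1,2,…,2,∗) is B. But it is joinable with (1,2,…,2,∗), which is A. This contradicts (J). ∎

## 4. The torus needs four domains

Let K be the 7-vertex torus, with its vertices named 0,…,6 in increasing order. It has 14 triangles. Every vertex lies in six of them, and every pair of vertices lies in two. Its universal cover is the regular triangular lattice.

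Call a set of triangles *flat* if the inclusion of their union in K is null-homotopic.

**Lemma 1.** A flat set on at most 5, 6 or 7 vertices has at most 3, 4 or 6 triangles, respectively.

*Proof.* Lift the set injectively to the lattice. A cycle enclosing a lattice point meets all six lattice rays from that point, so it has at least six vertices. Hence a lattice graph on 3 ≤ k ≤ 6 vertices has all its vertices on the outer face, and has at most k−2 triangles. For seven vertices, delete a corner of the convex hull. This loses at most two triangles. ∎

Suppose three domains cover K×K. Let A, B, C be the subcomplexes generated by the colour classes of facets. In a slice K×{y} or {x}×K one projection is constant, so the triangles of the slice lying in any one of A, B, C form a flat set. We also use the following fact about triangles s, t of K:

**(6)** If x = max s and y = min t, then (s×{y}) ∪ ({x}×t) is a facet.

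*The slice {6}×K.* At most 3·6 − 14 = 4 of its triangles lie in more than one of A, B, C. So some {6}×t with 0 ∈ t is pure, say of colour A.

*The slice K×{0}.* By (6), A contains the six triangles at vertex 6. By Lemma 1 it contains no others. The remaining eight triangles lie on six vertices. So B and C contain exactly four each, and all eight are pure.

Four of these eight lie on {0,…,4}, and by Lemma 1 they do not all have the same colour. Hence both B and C occur among the other four, whose largest vertex is 5.

*The slice {5}×K.* By (6), both B and C contain the six triangles at vertex 0, and hence no others. So A contains the remaining eight, contradicting Lemma 1. ∎

## 5. The Möbius band

Let K have triangles 012, 123, 234, 034 and 014. Its universal cover has vertex set ℤ, and its simplices are the sets of diameter at most 2. The 3-cycles 013, 124 and 023 are essential in K.

### Two domains do not suffice

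Suppose they do. Let a < b < c and p < q < r be essential 3-cycles. By (R), each of the cycles abc×p, abc×q and c×pqr has an A edge and a B edge.

In particular, one of ac×p and bc×p is pure, say of colour C. Both of these edges are joinable with both c×pq and c×pr. So c×qr is C̄, and one of c×pq and c×pr is C. The latter forces ab×p to be C̄. The edge c×qr is joinable with ac×q and bc×q, which forces ab×q to be C.

Thus ab×p and ab×q have opposite colours. Fix abc and take pqr = 013, 124 and 023. Then ab×0, ab×1 and ab×2 have pairwise opposite colours, which is impossible. ∎

### Three domains suffice

For a facet F of K×K, lift each of its two projections to three consecutive integers. Each vertex (x,y) of F then has lifted coordinates (x̃,ỹ) and an *offset* x̃−ỹ. Say that δ: V×V → ℤ *fits* F if δ = x̃−ỹ on F for some choice of lifts.

The next proof is the tight-cycle argument familiar from graph recolouring [CHJ].

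**Lemma 2.** For any vertex order, if δ vanishes on the diagonal, then the facets that δ fits generate a domain D.

*Proof.* Call an integer function ε on the vertices of D *admissible* if the *heights* ỹ+ε have diameter at most 2 on each facet of D. Then π₂+ε mod 5 is a simplicial map.

The functions 0 and δ are admissible and give π₂ and π₁. The function max(0,δ) is also admissible. So it suffices to join the maps given by admissible functions ε ≤ ε′ that agree on the diagonal.

Let S be the set where ε < ε′, and suppose it is nonempty. Raising ε by 1 at p ∈ S gives an admissible function and a contiguous map, unless p has a neighbour whose height is exactly 2 lower. Such a neighbour lies in S, because ε′ is admissible.

So if no vertex of S can be raised, S contains a closed walk on which the height drops by 2 at every step. The functions ε and δ return to their initial values along the walk. Hence ỹ and x̃ = ỹ+δ both drop by 2 on average, and therefore at every step.

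The walk is thus (x,y), (x−2,y−2), … mod 5. Here k = x−y is nonzero, since S avoids the diagonal. Consecutive vertices are comparable. So translation by k preserves the orientation that the vertex order gives to the 5-cycle with edges {x, x−2}. Since k generates ℤ/5, this cycle is directed, which is impossible.

Some vertex of S can therefore be raised. Induction on Σ(ε′−ε) finishes the proof. ∎

Define three functions, each congruent to x−y mod 5:

- δ⁺ takes values in [0,4].
- δ⁻ takes values in [−4,0].
- δ⁰ takes values in [−2,2], except that δ⁰(0,2) = δ⁰(2,4) = 3 and δ⁰(2,0) = δ⁰(4,2) = −3.

The offsets on a facet differ by at most 4. So either δ⁺ or δ⁻ fits the facet, or the lifts can be chosen so that its offsets take both signs. In the latter case they lie in [−3,3], and we claim that δ⁰ fits.

By transposition it suffices to check positive offsets. There are five possible disagreements with δ⁰. For each, the table lists all vertices of negative offset whose lifted coordinates are both within distance 2.

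| vertex | offset | nearby vertices of negative offset |
|---|---|---|
| (2,0) | 2 | (0,1), (0,2), (1,2) |
| (4,2) | 2 | (2,3), (2,4), (3,4) |
| (3,0) | 3 | (1,2) |
| (4,1) | 3 | (2,3) |
| (1,3) | 3 | (4,0) |

Each vertex on the right is incomparable with the vertex on its left. So no disagreement occurs, and Lemma 2 gives a cover by three domains. Hence SC(K) = 2. ∎

**Remark (the order matters).** Relabel each vertex i as 3i mod 5 and order the vertices by their new labels. The triangles become 013, 023, 024, 124 and 134, and parity changes at most once along each.

In the new labels, an increasing step of size d lifts to −d/2 if d is even, and to (5−d)/2 if d is odd. Let e ∈ {0,1} be the parity of x+y. Every facet has at most one odd horizontal step and at most one odd vertical step. It is fitted by (y−x+5e)/2 if its first odd step is horizontal, and by (y−x−5e)/2 otherwise. By Lemma 2, SC = 1 for this order.

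## 6. The remaining upper bounds

A subcomplex U ⊆ K is *categorical* if its inclusion is joined to a constant map by a contiguity chain [FMV]. If U and U′ are categorical, then U×U′ is a domain. Indeed, both projections are joined to constants, and any two constants are joined along an edge path.

The closed star st(v) of a vertex is categorical. So is a *tree of triangles*, built from one triangle by repeatedly attaching a triangle along an edge with a new third vertex. To see this, send the newest vertex to one of its two neighbours. This map is contiguous to the identity, and we induct.

The next three covers are star covers, as in [PF].

**Spheres.** Each facet omits one vertex, so any two facets share one of 0, 1, 2. The three domains st(v)×st(v), v = 0, 1, 2, therefore cover K×K. With Section 3, this gives SC = 2 for every odd n ≥ 3.

**Hemi-icosahedron.** Each of the six vertices has degree 5. So each triangle meets 3·5 − 3·2 + 1 = 10 triangles, that is, all of them. The six domains st(v)×st(v) cover K×K, and SC ≤ 5.

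**Hemicube.** Name the four cube corners 0, 1, 2, 3. Every triangle contains two of them. Take st(0)×st(0) and the six products st(k)×st(l) with distinct k, l ∈ {1,2,3}.

If two triangles do not both contain 0, then one contains two nonzero corners and the other contains at least one. So these seven domains cover K×K, and SC ≤ 6.

**Torus.** Name the vertices so that the triangles are {i,i+1,i+3} and {i,i+2,i+3} mod 7. Then K is the union of st(6) and the two trees of triangles

{013, 015, 023, 134} and {245, 124, 235, 045}.

The nine products of these three subcomplexes give SC ≤ 8.

**Klein bottle.** We use Cervone's triangulation [C] in the form familiar from SageMath. It is labelled so that 025 and 136 are empty triangles, as in [PF]. Its sixteen triangles split as

- {012, 024, 046, 036, 037, 057, 015},
- {147, 146, 137, 457, 126},
- {235, 236, 135, 245}.

The first set is st(0), and the other two are trees of triangles in the order listed. Their nine products give SC ≤ 8. Finally, SC ≥ TC = 4 by [G] and [CV].

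This completes the proof of the Theorem. ∎
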